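\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\L}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tX}{\widetilde X}
\newcommand{\tA}{\widetilde A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
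\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A dg Lie model for relative homotopy automorphisms\\ at large primes, for arbitrary fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected space $X$ be obtained from a non-empty subspace $A$ by attaching finitely many cells of dimension at most $n$. We show that a dg Lie algebra of equivariant derivations over $\Z[1/c!]$ models the universal cover of $B\aut_A(X)$ through degree $c+2-n$. The range is sharp for this model, and nothing is assumed about fundamental groups.
\end{abstract}

\section{Introduction}
Let $\aut_A(X)$ be the monoid of self-equivalences of a space $X$ that fix a subspace $A$ pointwise. Its classifying space carries the universal fibration with fibre $X$ and a trivialized subfibration with fibre $A$. For $A=\partial X$ it is a first approximation to the moduli space of a manifold $X$, see \cite{BM}. Berglund and Saleh \cite[Theorem 1.1]{BS} proved that if $A\subset X$ are simply connected finite complexes, and the inclusion is modelled by a cofibration $\L_A\to\L_X$ of cofibrant rational dg Lie algebras, then the universal cover of $B\aut_A(X)$ has the rational model $\Der(\L_X\|\L_A)\la1\ra$. We extend this in two directions at once. We keep the torsion at all large primes, and we allow arbitrary fundamental groups and a disconnected or infinite subspace.

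Let $2\le c\le\infty$, and let $R\subseteq\Q$ be a subring in which all positive integers $\le c$ are invertible. The main cases are $R=\Z_{(p)}$ with $c=p-1$, and $R=\Q$ with $c=\infty$. Let $\pi=\pi_1(X)$, let $\tX$ be the universal cover, and let $\tA\subset\tX$ be the preimage of $A$. An \emph{equivariant Lie model} for $(X,A)$ is an inclusion $\L_A\subset\L_X$ of free nilpotent dg Lie algebras of class $c$ over $R$ that models $\tA\subset\tX$ (Definition \ref{def:model}). The group $\pi$ acts on it, and commutes with the differential up to inner derivations coming from $\L_A$. The $\pi$-equivariant derivations of $\L_X$ that vanish on $\L_A$ form a dg Lie algebra $\Der^\pi(\L_X\|\L_A)$.

\begin{thm}\label{main}
Let $X$ be connected and obtained from $A\ne\emptyset$ by attaching finitely many cells, of dimensions between $1$ and $n$. Then $(X,A)$ has an equivariant Lie model in which $\L_X$ is obtained from $\L_A$ by adjoining one free $\pi$-orbit of generators for each cell. For every equivariant Lie model,
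$$\Der^\pi(\L_X\|\L_A)\la1\ra$$
is a Lie model over $R$ for the universal cover of $B\aut_A(X)$ through degree $c+2-n$. In particular, for $c=\infty$ it is a rational Lie model in all degrees.
\end{thm}

A model through degree $m$ is one whose realization has the same $m$-th Postnikov section as the $R$-localized space (Definition \ref{def:real}). It therefore determines the $k$-invariants as well as the homotopy groups. Relative $0$-cells can always be cancelled, so excluding them is no restriction. The theorem of Berglund and Saleh is contained in the case $c=\infty$, $\pi=1$ (Remark \ref{rmk:BS}). The range improves with connectivity, as follows.

\begin{thm}\label{refined}
In the situation of Theorem \ref{main}, put $\fd=\Der^\pi(\L_X\|\L_A)$. Suppose that $\tX$ is $r$-connected, $r\ge1$, and let
$$N_0=\min\{(c+1)r,\ r+2c-1\}.$$
\begin{itemize}
\item[(a)] We have $R\ot\pi_{k+1}B\aut_A(X)\cong H_k(\fd)$ for $1\le k\le N_0-n$.
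\item[(b)] Suppose that the generators adjoined to $\L_A$ have degree $\ge\rho$, where $0\le\rho<n$. For every $s\ge1$, the dg Lie algebra $\fd\la s\ra$ is a Lie model over $R$ for the $s$-connected cover of $B\aut_A(X)$ through degree
$$\min\{N_0,\ \rho+(c+1)s\}+1-n.$$
\end{itemize}
\end{thm}

The range in Theorem \ref{main} is the case $r=s=1$, $\rho=0$, and the theorem is false one degree higher. For $r\ge2$ and $c=p-1$ we get $N_0=r+2p-3$, so that (a) holds until the first $p$-torsion in the homotopy groups of spheres intervenes. This range is also sharp (Example \ref{ex:sharp}).

The closest earlier extensions of \cite{BS} are rational and concern nilpotent spaces. F\'elix, Fuentes and Murillo \cite{FFM} model nilpotent covers of $B\aut_A(X)$ when $A$ and $X$ are nilpotent, and Hertl \cite{Her} computes the rational homotopy groups in that case from Sullivan models. Berglund and Stoll \cite{BSt}, following Berglund and Zeman \cite{BZ}, model all of $B\aut_A(X)$ for simply connected pairs, by a dg Lie algebra with a group action. We only treat covers, and Example \ref{ex:split} shows that a description of their form does not exist for general fundamental groups. Rational homotopy theory for non-nilpotent spaces was developed in \cite{BSz,GHT}. Lie models with bounded denominators go back to Dwyer's tame homotopy theory \cite{Dwy}, which Scheerer and Tanr\'e applied to function spaces \cite{ST}. Our sharpness statements concern the models defined here. We do not decide whether some other construction has a longer range when $r=1$ or $s=1$.

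\subsection{Standing assumptions and notation}
\begin{itemize}
\item The number $c$ and the ring $R$ are fixed as above. Tensor products and normalized chains $C_*$ are taken over $R$. If $c=\infty$, then decreasing filtrations are assumed complete, sums and spans are completed, derivations are continuous, and a filtration term with index $\infty$ is zero.

\item Spaces are simplicial sets, and mapping spaces are derived. By simplicial approximation we assume that $X$ has finitely many non-degenerate simplices outside $A$, all of dimension $\le n$. We fix a vertex $x_0$ of $\tA$. The $m$-th Postnikov section is written $P_m$. The identity component of $\aut_A(X)$ is $\aut_{A,\circ}(X)$, so that $B\aut_{A,\circ}(X)$ is the universal cover of $B\aut_A(X)$.

\item Gradings are homological, a differential $k$-form has degree $-k$, and the Koszul sign rule is in force. For a chain complex $M$, the subcomplex $M\la q\ra$ consists of the cycles of degree $q$ and all elements of higher degree. A Maurer--Cartan element is an element $z$ of degree $-1$ with $dz+\frac12[z,z]=0$.

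\item For a free graded $R$-module $V$, let $\L^bV\subset V^{\ot b}$ be spanned by the brackets of length $b$. For $b\le c$ it is the image of the Dynkin idempotent in $R\Sigma_b$. We write $\L(V)=\prod_{1\le b\le c}\L^bV$ for the free nilpotent graded Lie algebra of class $c$, and $\Gamma^b$ for its part of length $\ge b$. Derivations carry the commutator bracket and the differential $D=[d,-]$.
\end{itemize}

\subsection{Strategy for the proof}
As in \cite{Ber20,BS}, we let the exponential group of the derivations act on a Maurer--Cartan space. Those papers start from the classical rational model for absolute or based automorphisms \cite{Tan}. That model is not available here, so we compute the orbit map of the action directly.

Section \ref{sec:MC} sets up Maurer--Cartan spaces over $R$, using the forms of Cenkl and Porter \cite{CP}. Section \ref{sec:models} constructs equivariant Lie models and compares their homology with $\pi_*(\tX)$. Section \ref{sec:der} deals with two further difficulties. The usual Postnikov truncations of $\L_X$ are not preserved by $\pi$, and we replace them by an invariant filtration. Moreover, both brackets and derivations raise the polynomial weight of forms, whereas the Poincar\'e lemma over $R$ holds only up to weight $c$. We use two independent copies of the forms, one for each source of weight. The two weights are then never added, and this gives the sharp range.

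\section{Maurer--Cartan Spaces with Bounded Denominators}\label{sec:MC}

\subsection{Preliminaries: soft complexes and cubical forms}
Let $\fN$ be a simplicial chain complex, with differential $\partial$ and face maps $\delta_i$. We write $\fN_{[m]}$ for its complex of $m$-simplices, and $\fN_i$ and $Z_i\fN$ for the simplicial modules of chains and cycles of degree $i$. For a pair $K'\subset K$, let $\fN(K,K')$ be the complex of simplicial maps $K\to\fN$ that vanish on $K'$.

\begin{dfn}
We call $\fN$ \emph{soft} if every $\fN_i$ is contractible and all simplicial operators $\fN_{[m]}\to\fN_{[m']}$ are quasi-isomorphisms.
\end{dfn}

Soft complexes are closed under extensions and under limits of towers of surjections.

\begin{lemma}\label{soft}
Let $\pi$ act freely on a pair $(K,K')$, and let $\fN$ be a soft complex with a $\pi$-action.
\begin{itemize}
\item[(a)] An equivariant map of soft complexes that is a quasi-isomorphism on $0$-simplices induces a quasi-isomorphism on $(-)(K,K')^\pi$.
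\item[(b)] The simplicial complex of maps $\fN(K\times\Delta^\bullet,K'\times\Delta^\bullet)^\pi$ is soft.
\item[(c)] There are natural isomorphisms $\pi_kZ_i\fN\cong H_{i+k}(\fN_{[0]})$ for $k\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Each $\fN_i$ is a contractible Kan complex, so restriction along an inclusion of free simplicial $\pi$-sets is surjective. The skeleta of $(K,K')$ therefore give a tower of surjections whose kernels are products of copies of $\fN(\Delta^j,\partial\Delta^j)$. For these complexes (a) follows by induction on $j$ and the five lemma, and then it follows in general.

Likewise $\fN(\Delta^j,\Lambda^j_i)$ is acyclic by induction on $j$, since a horn is built from a vertex by filling horns of lower dimension. For a vertex $v$ of $\Delta^m$, the space $K\times\Delta^m$ is built from $K\times v\cup K'\times\Delta^m$ by filling orbits of horns. Hence restriction to $v$ is a quasi-isomorphism in (b). Contractibility follows from the extension property.

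For (c), the homology of $\fN$ is simplicially constant, and the boundaries $B_i$ form a connected simplicial module. So $\pi_0Z_i=H_i(\fN_{[0]})$, and the sequence $0\to Z_{i+1}\to\fN_{i+1}\to B_i\to0$ gives $\pi_kZ_i=\pi_kB_i\cong\pi_{k-1}Z_{i+1}$ for $k\ge1$.
\end{proof}

We recall the forms of \cite{CP}. Let $S=R[t,dt]$, a dg bialgebra with $\Delta t=t\ot t$ and $\epsilon(t)=1$. Let $\bar S$ be spanned by the monomials $t^i$ and $t^{i-1}dt$ for $i\ge1$, which are given weight $i$. Put
$$T_{[m]}=S^{\ot(m+1)}/\bar S^{\ot(m+1)}.$$
Applying $\epsilon$ or $\Delta$ to one factor defines faces and degeneracies, and makes $T$ a simplicial commutative dg algebra with $T_{[0]}=R$. A basis is given by the monomials with at least one tensor factor equal to $1$. In particular, $T_{[m]}$ has no $k$-forms with $k>m$. Let $T^q$ be spanned by the monomials all of whose factors have weight $\le q$. Then $T^0=R$ and $T^qT^{q'}\subset T^{q+q'}$.

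\begin{lemma}\label{forms}
Let $M$ be a chain complex, and let $0\le a\le c$ and $1\le b\le c$ be integers. Then $T^a\ot T^b\ot M$ is soft.
\end{lemma}
\begin{proof}
For $q\le c$ the part $\bar S^q$ of weight $\le q$ is a contractible complex, so $R\to T^q_{[m]}$ is a chain homotopy equivalence. The augmented Moore complexes of $(S^b)^{\ot(\bullet+1)}$ and $(\bar S^b)^{\ot(\bullet+1)}$ are both contracted by $t\ot-$. Their quotient $T^b$ is thus, in each degree, a contractible simplicial free module. Tensor products with it remain contractible.
\end{proof}

The algebra $T_{[m]}$ consists of polynomial forms on the union of the faces $t_i=0$ of $[0,1]^{m+1}$, which is the cubical subdivision of $\Delta^m$. For $1\le b\le c$, integration and Stokes' theorem give a map of soft complexes $T^b\to C^*(\Delta^\bullet)$. By Lemma \ref{soft}(a), for every complex $M$ of $R\pi$-modules we obtain a quasi-isomorphism
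\begin{equation}\label{deRham}
\textstyle\int\colon(T^b\ot M)(K,K')^\pi\longrightarrow\Hom_\pi(C_*(K,K'),M).
\end{equation}

We fix some forms for later use. Put $\omega_0=1$. Inductively, use contractibility to choose a $(k-1)$-form $\nu_k\in T^1_{[k]}$ with $\delta_0\nu_k=\omega_{k-1}$ and all other faces zero, and put $\omega_k=\partial\nu_k$. For degree reasons,
\begin{equation}\label{omega}
\delta_i\omega_k=0,\quad \omega_k^2=0\quad(k\ge1),\qquad\nu_k\omega_k=0\quad(k\ge2).
\end{equation}
For a cycle $x\in M$, the isomorphism of Lemma \ref{soft}(c) sends $[\omega_k\ot x]$ to $[x]$.

\begin{lemma}\label{kunneth}
Let $V,V'$ be non-negatively graded complexes of free modules, and let $a,b\ge1$ with $a+b\le c$. Multiplication is a weak equivalence
$$Z_0(T^a\ot V)\ot Z_0(T^b\ot V')\to Z_0(T^{a+b}\ot V\ot V').$$
\end{lemma}
\begin{proof}
Both sides preserve direct sums, increasing unions and short exact sequences in each variable. Exactness holds because there is no homology in degree $-1$ and all modules are flat. So we may assume that $V$ and $V'$ are copies of $R$ in degrees $i$ and $j$. Both sides are then of type $K(R,i+j)$. The external product $T^a(K)\ot T^b(J)\to T^{a+b}(K\times J)$ is a quasi-isomorphism for simplices, and hence for finite $K$ and $J$ by induction on cells. Thus the product of generators on $S^i$ and $S^j$ generates the cohomology of $S^i\wedge S^j$. Our map is therefore onto, and so bijective, on $\pi_{i+j}$.
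\end{proof}

\subsection{Exponentials and realization}
\begin{dfn}
A simplicial dg Lie algebra $\fM$ is \emph{admissible} if it has a filtration $\fM=I^1\supset I^2\supset\cdots$ by simplicial dg ideals, such that $[I^a,I^b]\subset I^{a+b}$, $I^{c+1}=0$, and every layer $I^b/I^{b+1}$ is soft. We write $\la\fM\ra$ for the component of $0$ in the simplicial set $\MC(\fM)$ of Maurer--Cartan elements.
\end{dfn}

In class $c$, the Campbell--Baker--Hausdorff formula has coefficients in $R$ \cite{Laz}. It defines a simplicial group $\exp(\fM_0)$, with a right gauge action on $\MC(\fM)$:
$$\sigma\cdot e^\beta=e^{-\ad_\beta}\sigma+\sum_{0\le j<c}\frac{(-\ad_\beta)^j}{(j+1)!}\,\partial\beta.$$
The required identities follow from the rational case, since they can be checked in a free nilpotent dg Lie algebra, which is torsion free. Over $\Q$, the next proposition is due to Berglund \cite{Ber15,Ber24}.

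\begin{prop}\label{MC}
Let $\fM$ be admissible.
\begin{itemize}
\item[(a)] The map $\exp(\fM_0)\to\la\fM\ra$, $e^\beta\mapsto0\cdot e^\beta$, is a universal principal $\exp(Z_0\fM)$-bundle. Hence $\la\fM\ra$ is a Kan complex, and there are natural isomorphisms
$$\pi_k\la\fM\ra\cong\pi_{k-1}Z_0\fM\cong H_{k-1}(\fM_{[0]}),\qquad k\ge1,$$
where $H_0$ carries the Campbell--Baker--Hausdorff product.
\item[(b)] Let $\beta$ be a $k$-simplex of $\fM_0$ such that $\delta_0\beta$ is a cycle, the other faces vanish, and $[\beta,\partial\beta]=0$. Then $\partial\beta$ represents the element of $\pi_k\la\fM\ra$ that corresponds to $[\delta_0\beta]$.
\end{itemize}
\end{prop}
\begin{proof}
The group $\exp(\fM_0)$ is contractible, and the stabilizer of $0$ is $\exp(Z_0\fM)$. We must show that an $m$-simplex $\sigma$ of $\MC(\fM)$ lies in the orbit of $0$ if one of its vertices does. After a constant gauge transformation, that vertex is $0$. Let $J\subset\fM_{[m]}$ be the kernel of restriction to it. The layers of $J$ are acyclic. If $\sigma\in J\cap I^b$, then $\sigma$ is a cycle modulo $I^{b+1}$, so $\sigma\equiv\partial\beta$ for some $\beta\in J\cap I^b$. Then $\sigma\cdot e^{-\beta}\in J\cap I^{b+1}$, and induction proves (a). In (b) we have $0\cdot e^\beta=\partial\beta$, so $e^\beta$ is a lift that computes the connecting map.
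\end{proof}

Let $L=I^1\supset I^2\supset\cdots$ be a filtered dg Lie algebra with $I^{c+1}=0$, and put
$$T(L)=\sum_{b\ge1}T^b\ot I^b\subset T\ot L.$$
Filter $T(L)$ by its intersections with $T\ot I^b$. The monomial basis shows that the layers are $T^b\ot I^b/I^{b+1}$. So $T(L)$ is admissible, and $T(L)_{[0]}=L$.

\begin{dfn}\label{def:real}
Let $s\ge1$ and $\mathfrak h=\mathfrak h\la s\ra$. Filter $\g=\mathfrak h/\mathfrak h\la(c+1)s\ra$ by letting $I^a$ be the image of $\mathfrak h\la as\ra$. We call $\mathfrak h$ a \emph{Lie model over $R$ through degree $m$} for an $s$-connected space $B$ if $P_m\la T(\g)\ra$ is weakly equivalent to the $R$-localization of $P_mB$.
\end{dfn}

\begin{rmk}\label{rmk:usual}
For $c=\infty$ this is the usual notion. Let $\Omega_\bullet$ be Sullivan's forms, which are soft by \cite[Lemma 10.7]{FHT}. If the filtration of $L$ is finite in each degree, then $T(L)\to\Omega_\bullet\ot T(L)\leftarrow\Omega_\bullet\ot L$ are maps of admissible algebras. They induce weak equivalences by Proposition \ref{MC}.
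\end{rmk}

\section{Equivariant Lie Models}\label{sec:models}

\subsection{Definition and existence}
Deck transformations move the base point, and a change of base point twists the differential by a Maurer--Cartan element, as in \cite{BFMT}. We build this into the definition.

\begin{dfn}\label{def:model}
Let $K$ be a free simplicial $\pi$-set with a vertex $x_0$. A \emph{model} for $K$ consists of the following data.
\begin{itemize}
\item[(I)] A graded $R\pi$-module $V$, free over $R$ and concentrated in degrees $\ge-1$, and a differential $d$ on the Lie algebra $\L(V)$.
\item[(II)] Maurer--Cartan elements $z_g\in\L(V)$, for $g\in\pi$, such that
$$z_{gh}=z_g+gz_h,\qquad gdg^{-1}=d+\ad_{z_g}.$$
\item[(III)] A simplicial map $\tau\colon K\to\MC(T(\L(V)))$, formed with the length filtration, such that $\tau(x_0)=0$ and $\tau(gx)=z_g+g\tau(x)$.
\end{itemize}
Reducing $\tau$ modulo $\Gamma^2$ and integrating gives its \emph{linear part} $C_*(K,x_0)\to V$, of degree $-1$. We require this to be a quasi-isomorphism.

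The model \emph{extends} a model $(V',d',z,\tau')$ for $K'\subset K$ if $V=V'\oplus W$ with $W$ projective over $R\pi$, the elements $z_g$ are the same, and $d$ and $\tau$ extend $d'$ and $\tau'$. An \emph{equivariant Lie model} $\L_A\subset\L_X$ for $(X,A)$ is a model for $\tA$ together with an extension to $\tX$ for which $W$ is concentrated in degrees $\ge0$.
\end{dfn}

By (II), the formula $\sigma\mapsto z_g+g\sigma$ defines an action on Maurer--Cartan elements, and (III) says that $\tau$ is equivariant. If $\theta$ is an equivariant derivation that vanishes on $\L_A$, then $[\theta,\ad_{z_g}]=\ad_{\theta z_g}=0$, so $D\theta$ is equivariant. Thus $\Der^\pi(\L_X\|\L_A)$ is a dg Lie algebra.

For an extension we regard $W=V/V'$ as a complex. The $W$-component $\lambda$ of $\tau$ satisfies the hypothesis of the next lemma, by the five lemma.

\begin{lemma}\label{linear}
Let $W$ be a bounded below complex of projective $R\pi$-modules. Let $\lambda\in(T^1\ot W)(K,K')^\pi$ be a cycle of degree $-1$ whose integral is a quasi-isomorphism. For $1\le b\le c$ and every complex $M$ of $R\pi$-modules,
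$$\Hom_\pi(W,M)\to(T^b\ot M)(K,K')^\pi,\qquad\theta\mapsto\theta\lambda,$$
is a quasi-isomorphism of degree $-1$.
\end{lemma}
\begin{proof}
Its composite with \eqref{deRham} is, up to signs, precomposition with $\int\lambda$. This is a homotopy equivalence, being a quasi-isomorphism between bounded below complexes of projectives.
\end{proof}

The following construction is an equivariant version over $R$ of Chen's construction of formal homology connections \cite{Che}.

\begin{prop}\label{exist}
Let $K'\subset K$ be free simplicial $\pi$-sets. Let $W$ be a complex of free $R\pi$-modules in degrees $\ge-1$, with an equivariant quasi-isomorphism $C_*(K,K')\to W$ of degree $-1$. Then every model for $K'$ extends to a model for $K$ with $V/V'=W$.
\end{prop}
\begin{proof}
Put $V=V'\oplus W$. Extend $d'$ to a derivation $d$ by setting $d(gw)=g\,d_Ww-[z_g,gw]$ for $w$ in an $R\pi$-basis of $W$. Then (II) holds. By \eqref{deRham}, choose a cycle $\lambda$ as in Lemma \ref{linear}. By contractibility, extend $\tau'$ to a map $\tau''\colon K\to T(\L(V'))_{-1}$ with $\tau''(gx)=z_g+g\tau''(x)$. Put $\tau=\tau''+\lambda$.

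We have to remove two defects, $d^2$ and $\kappa=\partial\tau+\frac12[\tau,\tau]$. By (II) and the Maurer--Cartan equation for $z_g$, both are equivariant for the linear action of $\pi$. They vanish on $V'$ and on $K'$ respectively, and they satisfy
\begin{equation}\label{bianchi}
[d,d^2]=0,\qquad\partial\kappa+[\tau,\kappa]=d^2\tau.
\end{equation}
Let $J^1=V'\oplus\Gamma^2$, and $J^b=\Gamma^b$ for $b\ge2$. Initially both defects have coefficients in $J^1$. Suppose that they have coefficients in $J^b$, and let $M=J^b/J^{b+1}$, which is $V'$ or $\L^bV$. The defects define elements
$$e\in\Hom_\pi(W,M),\qquad\bar\kappa\in(T^b\ot M)(K,K')^\pi.$$
By \eqref{bianchi} we have $De=0$ and $\partial\bar\kappa=e\lambda$. Injectivity on homology in Lemma \ref{linear} gives $\theta$ with $e+D\theta=0$. Then $\bar\kappa+\theta\lambda$ is a cycle. By surjectivity we may add a cycle to $\theta$ so that $\bar\kappa+\theta\lambda+\partial\alpha=0$ for some $\alpha\in(T^b\ot M)(K,K')^\pi$.

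Regard $\theta$ as an equivariant derivation vanishing on $V'$, and replace $(d,\tau)$ by $(d+\theta,\tau+\alpha)$. This preserves the equivariance conditions and moves both defects into $J^{b+1}$. Continuing, and passing to the limit if $c=\infty$, we make them vanish. The complex $V/V'$ and the cycle $\lambda$ have not changed, so the linear part is a quasi-isomorphism by the five lemma.
\end{proof}

The discrete set $\pi x_0$ has the following model. Its generators are $z_g$ for $g\ne1$, we put $z_1=0$, and
$$dz_g=-\tfrac12[z_g,z_g],\qquad gz_h=z_{gh}-z_g,\qquad\tau(gx_0)=z_g.$$
Apply Proposition \ref{exist} to $\pi x_0\subset\tA$ and then to $\tA\subset\tX$, each time with the desuspended relative cellular chains as $W$. This proves the existence statement in Theorem \ref{main}.

\begin{rmk}\label{rmk:BS}
Let $c=\infty$, let $A$ and $X$ be simply connected finite complexes, and let $\L_A\to\L_X$ be a free map of positively graded cofibrant models for the inclusion. Completion does not change these algebras. By Remark \ref{rmk:usual}, rationalization gives a map of pairs $\tau$ as in (III). Its linear parts induce the usual identification of reduced homology with the homology of the indecomposables \cite[Proposition 22.8]{FHT}. So the models of \cite{BS} are equivariant Lie models.
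\end{rmk}

\subsection{The homotopy groups of the universal cover}
From now on we fix an equivariant Lie model, and write $\L=\L_X=\L(V)$ and $\fL=T(\L)$. The homology of $V$ lies in positive degrees, so that of $\L^bV$ lies in degrees $\ge b$. Hence $H_i(\Gamma^b)=0$ for $i<b$, and $\la\fL\ra$ is simply connected and $R$-local.

We need a connectivity estimate of the kind that underlies \cite{Dwy}. Call a simplicial module \emph{$q$-connective} if its homotopy groups vanish below degree $q$. Let $\Lie^b$ be the length $b$ part of the ungraded free Lie algebra functor, for any $b\ge1$.

\begin{lemma}\label{conn}
If $Q$ is an $r$-connective simplicial free $R$-module, $r\ge1$, then $\Lie^bQ$ is $\min\{br,r+2c-1\}$-connective.
\end{lemma}
\begin{proof}
We use induction on $b$. A free Lie algebra has no homology above degree $1$. So for $b\ge2$ the length $b$ part of its Chevalley--Eilenberg complex is an exact sequence
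$$0\to C_b\to\cdots\to C_2\to\Lie^bQ\to0.$$
Here $C_j$ is a sum of terms $\bigotimes_{e<b}\bigwedge^{j_e}(\Lie^eQ)$ with $\sum j_e=j$ and $\sum ej_e=b$. It suffices to prove the asserted connectivity for each $(j-2)$-fold suspension of $C_j$.

If $j\le c$, then each term is a retract of the corresponding tensor product, which is $\min\{br,r+2c-1\}$-connective by induction.

If $j>c$, we use the d\'ecalage formula \cite[I.4.3.2.1]{Ill}: the $i$-th exterior power of the suspension of a simplicial free module is the $i$-fold suspension of its $i$-th divided power. So $\bigwedge^i$ takes $r$-connective modules to $(r-1+i)$-connective ones for $i\ge1$, and $C_j$ is $(r-1+j)$-connective. Finally, $(r-1+j)+(j-2)\ge r+2c-1$.
\end{proof}

\begin{prop}\label{cover}
The map $\tau_*\colon R\ot\pi_i(\tX)\to\pi_i\la\fL\ra$ is bijective for $i\le N_0$ and surjective for $i=N_0+1$.
\end{prop}
\begin{proof}
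The action of $\pi$ plays no role. Since $\la\fL\ra$ is Kan, we may replace $\tX$ by a weakly equivalent $1$-reduced simplicial set $K$. Let $\Pi$ be its Kan loop group, a connected free simplicial group, with lower central series $\Pi^b$. Let $H=\exp(Z_0\fL)$. The pullback along $\tau$ of the universal bundle of Proposition \ref{MC} is induced by a homomorphism $\phi\colon\Pi\to H$, which represents $\Omega\tau$.

Filter $H$ by $H^b=\exp(Z_0I^b)$. Since $H_{-1}(\Gamma^{b+1})=0$, we have $H^b/H^{b+1}=Z_0(T^b\ot\L^bV)$. Put $Q=R\ot\Pi/\Pi^2$. The graded Lie ring of a free group is free, so $\phi$ induces maps
$$\phi_b\colon\Lie^bQ=R\ot\Pi^b/\Pi^{b+1}\longrightarrow Z_0(T^b\ot\L^bV),\qquad b\le c,$$
compatible with brackets.

Modulo $H^2$, our bundle is the pullback of the extension of simplicial modules $(T^1\ot V)_0\to Z_{-1}(T^1\ot V)$ along $\tau$ modulo $\Gamma^2$. Hence $\phi_1$ induces, up to sign, the linear part $\pi_iQ=\widetilde H_{i+1}(K)\to H_i(V)$. It is thus a weak equivalence. The map $\phi_b$ is the retract, cut out by the Dynkin idempotent, of the $\Sigma_b$-equivariant map
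$$Q^{\ot b}\to Z_0(T^1\ot V)^{\ot b}\to Z_0(T^b\ot V^{\ot b}).$$
This is a weak equivalence by Lemma \ref{kunneth}, since $V$ is homotopy equivalent to $V\la1\ra$. Therefore $\Pi/\Pi^{b+1}\to H/H^{b+1}$ is an isomorphism on $R\ot\pi_*$ for each integer $b\le c$.

Curtis' theorem \cite{Cur} says that the connectivity of $\Pi^b$ tends to infinity with $b$. So does that of $H^b$, which finishes the case $c=\infty$. For finite $c$, Lemma \ref{conn} shows that $\Lie^bQ$ is $N_0$-connective for every $b>c$. By Curtis' theorem, $R\ot\pi_i\Pi^{c+1}=0$ for $i<N_0$. Thus $R\ot\pi_i\Pi\to\pi_iH$ is bijective for $i<N_0$ and surjective for $i=N_0$.
\end{proof}

\section{From Derivations to Homotopy Automorphisms}\label{sec:der}

\subsection{Mapping spaces}
For a $\pi$-space $Y$ with an equivariant map $\tX\to Y$, let $\mathcal M(Y)$ be the component of that map in the space of equivariant maps that agree with it on $\tA$. Since $X$ is connected and $A\ne\emptyset$, the space $\map_A(X,B\pi)$ is homotopically discrete. So $\mathcal M(Y)$ is equivalent to a component of $\map_A(X,Y_{h\pi})$. In particular,
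$$\mathcal M(\tX)\simeq\aut_{A,\circ}(X).$$

\begin{lemma}\label{compare}
Let $Y\to Y'$ be a map of simply connected $\pi$-spaces under $\tX$, with $Y'$ being $R$-local. Suppose that $R\ot\pi_iY\to\pi_iY'$ is bijective for $i\le N$ and surjective for $i=N+1$. Then $\pi_k\mathcal M(Y)\to\pi_k\mathcal M(Y')$ is an $R$-localization for $1\le k\le N-n$. It is bijective in this range if $Y$ is $R$-local.
\end{lemma}
\begin{proof}
Factor the map through a functorial localization $Y_R$. Attaching an orbit of $j$-simplices to the source changes the mapping space by a homotopy pullback along $Y\to\map(S^{j-1},Y)$. Localization of nilpotent spaces commutes, componentwise, with homotopy pullbacks and with maps out of finite complexes; see \cite[Chapter II]{HMR}, and \cite{Mol} for spaces of sections. There are finitely many orbits, so $\mathcal M(Y)\to\mathcal M(Y_R)$ is a localization. The map $Y_R\to Y'$ is $(N+1)$-connected. By obstruction theory, $\mathcal M(Y_R)\to\mathcal M(Y')$ is then bijective on $\pi_k$ for $k\le N-n$.
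\end{proof}

Define a simplicial dg Lie algebra
$$\fP=\fL(\tX\times\Delta^\bullet,\tA\times\Delta^\bullet)^\pi,\qquad\text{with differential }\partial+\ad_\tau.$$
Invariants are taken for the linear action. By (II) and (III), the twisted differential preserves them. A surjection of simplicial modules with contractible kernel is a trivial fibration, so equivariant maps from a free $\pi$-pair lift along it. Hence the layers of $\fP$ are obtained by applying the same construction to the layers of $\fL$. On these, the terms $\ad_\tau$ and $\ad_{z_g}$ disappear. By Lemma \ref{soft}(b), $\fP$ is admissible, and $\alpha\mapsto\tau+\alpha$ is an isomorphism
\begin{equation}\label{maps}
\la\fP\ra\cong\mathcal M(\la\fL\ra).
\end{equation}

The following is the analogue of the comparison between derivations and convolution algebras in \cite[Section 4]{BS}.

\begin{prop}\label{dermaps}
The map $\fd\to\fP_{[0]}$, $\theta\mapsto\theta\tau$, is a quasi-isomorphism of degree $-1$.
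\end{prop}
\begin{proof}
Since $\theta$ kills $\L_A$, the map $\theta\tau$ is equivariant and vanishes on $\tA$. Applying $\theta$ to the Maurer--Cartan equation gives $\partial(\theta\tau)+[\tau,\theta\tau]=(D\theta)\tau$. Filter $\fd$ by the conditions $\theta(W)\subset\Gamma^b$. On the $b$-th layers we obtain the map of Lemma \ref{linear} with $M=\L^bV$. Both filtrations are finite or complete, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}(a)]
Let $1\le k\le N_0-n$. Proposition \ref{cover} and Lemma \ref{compare}, followed by \eqref{maps} and Propositions \ref{MC} and \ref{dermaps}, give
$$R\ot\pi_k\aut_{A,\circ}(X)\cong\pi_k\mathcal M(\la\fL\ra)\cong H_{k-1}(\fP_{[0]})\cong H_k(\fd).$$
For $k=1$ the left-hand group is abelian. By the Lazard correspondence \cite{Laz} the bracket on $H_0(\fP_{[0]})$ then vanishes, so its product is the sum.
\end{proof}

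\subsection{An invariant Postnikov filtration}
Give a homogeneous generator $v\in V$ the \emph{height} $\max\{0,|v|\}$, and give a monomial the sum of the heights of its letters. Let $U^q\subset\L$ be spanned by the monomials of height $\ge q$. Every element of degree $i$ lies in $U^i$. It follows that $d$ lowers height by at most one, and that every endomorphism of the graded Lie algebra $\L$ preserves $U^q$. In the manner of Deligne's d\'ecalage, put
$$F^q=\{x\in U^q:\ dx\in U^q\}.$$
These are dg ideals with $F^0=\L$ and $[F^q,F^{q'}]\subset F^{q+q'}$. They are $\pi$-invariant by (II), since $\ad_{z_g}$ preserves $U^q$.

On $W$, height equals degree. So a derivation in $\fd$ of degree $k\ge0$ raises height by at least $k$. If $W$ lies in degrees $\ge\rho$, it also takes values in $U^{\rho+k}$. Applying this to both $\theta$ and $D\theta$, we obtain
\begin{equation}\label{raise}
\fd\la k\ra\cdot F^q\subset F^{q+k},\qquad\fd\la k\ra\cdot\L\subset F^{\rho+k}.
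\end{equation}

\begin{lemma}\label{postnikov}
The map $H_i(\L)\to H_i(\L/F^q)$ is bijective for $i<q$, and $H_i(\L/F^q)=0$ for $i\ge q$.
\end{lemma}
\begin{proof}
We may ignore $\pi$ and change generators, since $U^q$ is invariant under automorphisms. Let $d_1$ be the linear part of $d$. As $H_{-1}(V)=H_0(V)=0$ and $R$ is a principal ideal domain, we can write $V=V'\oplus E\oplus d_1E$, where $V'=V\la1\ra$ and $d_1$ is injective on $E$. Then $V'\oplus E\oplus dE$ also generates $\L$ freely. Let $J$ be the dg ideal generated by $E$. Its layers $\ker(\L^bV\to\L^bV')$ are acyclic, so $J\cap\Gamma^2$ is acyclic.

The quotient map $\L\to\L/J=(\L(V'),d')$ has a dg Lie section $\sigma$ with $\sigma v\equiv v$ modulo $\Gamma^2$. To see this, use induction on the degree of a basis element $v\in V'$. The element $d'v$ only involves generators of lower degree, and $dv-\sigma d'v$ is a cycle in $J\cap\Gamma^2$. Write it as $dy$ with $y\in J\cap\Gamma^2$, and put $\sigma v=v-y$.

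Now use the generators $\sigma V'\oplus E\oplus dE$. Define a derivation $h$ by $h(de)=e$ and $h(e)=h(\sigma v)=0$. Then $[d,h]$ multiplies a monomial by its number $j\le c$ of letters from $E\oplus dE$. Both $h$ and the decomposition according to $j$ preserve $U^q$, and hence $F^q$. So the parts of $\L$ and of $F^q$ with $j\ge1$ are contractible. The part with $j=0$ is $\L(V')$. There height equals degree, so its intersection with $F^q$ is $\L(V')\la q\ra$.
\end{proof}

\subsection{The action and its orbit map}
Let $\rho$ and $s$ be as in Theorem \ref{refined}(b), and put
$$N_1=\rho+(c+1)s,\qquad\bar\L=\L/F^{N_1},\qquad\g=\fd\la s\ra/\fd\la(c+1)s\ra.$$
Filter $\g$ by the ideals $I^a$ of Definition \ref{def:real}, and let $G=\exp(Z_0T(\g))$. By Proposition \ref{MC}, $BG\simeq\la T(\g)\ra$.

The algebra $\bar\L$ has two filtrations. One is the image of $\Gamma^b$, denoted by the same symbol. The other is given by $\Phi^0=\bar\L$ and $\Phi^a=F^{\rho+as}/F^{N_1}$ for $1\le a\le c+1$. By \eqref{raise}, $\g$ acts on $\bar\L$, preserving $\Gamma^b$, with $I^a\cdot\Phi^{a'}\subset\Phi^{a+a'}$. Define
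$$\bar\fL=\sum_{a\ge0,\ b\ge1}T^a\ot T^b\ot(\Phi^a\cap\Gamma^b)\ \subset\ T\ot T\ot\bar\L.$$
This is a simplicial dg Lie algebra with $\bar\fL_{[0]}=\bar\L$. Inserting $1$ in the first factor gives a map $\fL\to\bar\fL$. We also write $\tau$ for the image of $\tau$.

\begin{prop}\label{action}
The algebra $\bar\fL$ is admissible, and $Y=\la\bar\fL\ra$ is the $N_1$-th Postnikov section of $\la\fL\ra$. The group $G$ acts on $Y$, commutes with $\pi$, and fixes $\tau(\tA)$.
\end{prop}
\begin{proof}
Filter $\bar\fL$ by $\Gamma$, and give $M=\Gamma^b/\Gamma^{b+1}$ the filtration induced by $\Phi$. The monomial bases show that the $b$-th layer of $\bar\fL$ is $\sum_aT^a\ot T^b\ot\Phi^aM$. This is filtered in turn, with quotients
$$T^a\ot T^b\ot(\Phi^aM/\Phi^{a+1}M),\qquad0\le a\le c.$$
For $c=\infty$ the latter filtration is finite in each degree, since a monomial of degree $i$ and length $b$ has height at most $i+b$. The quotients are soft by Lemma \ref{forms}, which needs no bound on $a+b$. So $\bar\fL$ is admissible. Proposition \ref{MC} and Lemma \ref{postnikov} identify $Y$.

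Let $T(\g)$ act on $\bar\fL$ by derivations, multiplying its forms into the \emph{first} copy of $T$. This is well defined because $T^aT^{a'}\subset T^{a+a'}$ and $I^a\cdot\Phi^{a'}\subset\Phi^{a+a'}$. Every such derivation raises the $\Phi$-filtration, which is compatible with brackets and has $\Phi^{c+1}=0$. So for $\theta\in Z_0T(\g)$ the sum $e^\theta=\sum_{j\le c}\theta^j/j!$ is a dg Lie automorphism, and these automorphisms define an action of $G$. If $c=\infty$, the sum is finite on $m$-simplices, because $\theta$ only involves forms of positive order and hence $\theta^{m+1}=0$.

The derivations in $\fd$ are equivariant and kill $\L_A$, which contains the $z_g$. Thus $e^\theta(z_g+g\sigma)=z_g+ge^\theta\sigma$, and $e^\theta$ fixes $\tau(\tA)$.
\end{proof}

\begin{prop}\label{orbit}
The orbit map $G\to\mathcal M(Y)$, $e^\theta\mapsto e^\theta\tau$, is bijective on $\pi_k$ for $s\le k\le N_1-n$.
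\end{prop}
\begin{proof}
Form $\bar\fP$ from $\bar\fL$ as we formed $\fP$ from $\fL$. As before, it is admissible and $\la\bar\fP\ra\cong\mathcal M(Y)$. Apply Lemma \ref{compare} to $\la\fL\ra\to Y$. By the naturality in Proposition \ref{MC}, and by Proposition \ref{dermaps}, both maps in
\begin{equation}\label{composite}
H_k(\fd)\longrightarrow H_{k-1}(\fP_{[0]})\longrightarrow H_{k-1}(\bar\fP_{[0]})\cong\pi_k\mathcal M(Y)
\end{equation}
are bijective.

Since $\rho<n$, we have $s\le k<(c+1)s$, so $\pi_kG\cong H_k(\g)=H_k(\fd)$. A cycle $\theta\in\fd_k$ corresponds to the $k$-simplex $e^{\omega_k\ot\theta}$. Put $\xi=\theta\tau$. Since $\omega_k^2=0$, the orbit map sends this simplex to $\tau+\omega_k\ot\xi$.

The coefficients of $\xi$ lie in $\Phi^1$, so $\beta=\nu_k\ot\xi$ is a $k$-simplex of $\bar\fP_0$. Its differential in $\bar\fP$ is $\omega_k\ot\xi$, and its only non-zero face is $\delta_0\beta=\omega_{k-1}\ot\xi$. Moreover,
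$$[\beta,\omega_k\ot\xi]=\pm\nu_k\omega_k\ot[\xi,\xi]=0.$$
For $k\ge2$ this holds by \eqref{omega}, and for $k=1$ it holds because $\xi$ has degree zero. By Proposition \ref{MC}(b), the simplex $\tau+\omega_k\ot\xi$ represents $[\xi]$. So the orbit map induces the bijection \eqref{composite}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{refined}(b) and \ref{main}]
Let $N=\min\{N_0,N_1\}$, and let $Y'=P_NY$ be Moore's Postnikov section. This construction is functorial and preserves products, so $\pi\times G$ acts on $Y'$. Put $Z=Y'_{h\pi}$. Then $G$ acts on $Z$ as a space under $A\simeq\tA_{h\pi}$.

By Propositions \ref{cover} and \ref{action}, the map $X\to Z$ induced by $\tau$ is an isomorphism on $\pi_1$, and it exhibits $Y'$ as the $R$-localization of $P_N\tX$. Hence $H^j(Z,X;-)$ vanishes on all $R\pi$-modules for $j\le N+1$. By obstruction theory, restriction
$$\map_A(Z,Z)\to\map_A(X,Z)$$
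is a weak equivalence. Replace $X\to Z$ by a cofibration. The monoid of self-maps of the pair $(Z,X)$ that fix $A$ then maps to $\map_A(X,X)$ by a weak equivalence, and it also maps to $\map_A(Z,Z)$. Together with the action of $G$, this gives maps in the homotopy category
$$B\aut_{A,\circ}(X)\longrightarrow B\aut_{A,\circ}(Z)\longleftarrow BG.$$
Their loop maps are $\mathcal M(\tX)\to\mathcal M(Y')\leftarrow G$.

By Lemma \ref{compare}, the left-hand map of classifying spaces is an $R$-localization on $\pi_j$ for $2\le j\le N+1-n$. By Proposition \ref{orbit}, and Lemma \ref{compare} applied to $Y\to Y'$, the right-hand map is bijective on $\pi_j$ for $s<j\le N+1-n$. Since $BG\simeq\la T(\g)\ra$ is $s$-connected, passing to $s$-connected covers and then to $P_{N+1-n}$ proves Theorem \ref{refined}(b).

For $r=s=1$ and $\rho=0$ we have $N=c+1$, which gives Theorem \ref{main}.
\end{proof}

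\begin{rmk}
For $c=\infty$, finiteness of $(X,A)$ was only needed to compare $X$ with $Z$, which is then the fibrewise rationalization of $X\to B\pi$. So for any pair with $X$ connected and $A\ne\emptyset$, the algebra $\fd\la1\ra$ is a Lie model for $B\aut_{A,\circ}(Z)$.
\end{rmk}

\section{Examples}
\begin{exmp}
Let $A$ be a $K(\pi,1)$ for any group $\pi$. Obtain $X$ by attaching finitely many cells of dimensions $m$ and $m+1$, where $m\ge3$. Let $W$ be the desuspended cellular complex of $(\tX,\tA)$, which is given by a matrix over $\Z\pi$. Since $\tA$ is contractible, we can take $\L_A=0$. Proposition \ref{exist} gives $\L_X=\L(W)$, and the differential is linear for degree reasons. Thus, as a complex,
$$\fd=\prod_{b\le c}\Hom_\pi(W,\L^bW).$$
Apply Theorem \ref{refined}(b) with $r=\rho=m-1$, $n=m+1$ and $s=1$. For every odd prime $p$, it shows that $\fd\la1\ra$ models $B\aut_{A,\circ}(X)$ over $\Z_{(p)}$ through degree $p-1$, independently of $m$. The group $\pi$ may have $p$-torsion, and $W$ may be rationally acyclic.
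\end{exmp}

\begin{exmp}\label{ex:sharp}
We show that the ranges in Theorems \ref{main} and \ref{refined}(a) cannot be increased. Let $A=S^{r+1}\vee S^{r+1}$ and $X=A\vee S^n$, where $r+1\le n\le N_0$. There is a model with one generator for each sphere and zero differential: on the sphere $\Delta^j/\partial\Delta^j$ with generator $v$, take $\tau=\omega_j\ot v$. For $k\ge1$ we have
$$H_k(\fd)=(\L_X)_{k+n-1},\qquad\pi_{k+1}B\aut_A(X)=\pi_{k+n}(X).$$
Take $k=N_0+1-n$, the first value outside the range.

If $r=1$, then $\pi_{k+n}(X)\ot\Q$ is the degree $c+1$ part of the untruncated free Lie algebra. It contains non-zero brackets of length $c+1$, so its dimension exceeds the rank of $H_k(\fd)$. Thus Theorem \ref{main} fails in degree $c+3-n$, for every finite $c$ and every $2\le n\le c+1$.

If $r\ge2$, $c=p-1$ and $R=\Z_{(p)}$, then $\pi_{k+n}(X)$ contains $\pi_{r+2p-2}(S^{r+1})$, and hence the class $\alpha_1$ of order $p$. But $H_k(\fd)$ is torsion free. In this case the failure would persist if brackets of all lengths were kept.
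\end{exmp}

\begin{exmp}\label{ex:split}
For simply connected pairs, Berglund and Stoll \cite{BSt} find a quotient $\Gamma$ of $\mathcal E=\pi_0\aut_A(X)$, with virtually nilpotent kernel, such that $B=B\aut_A(X)$ is rationally equivalent over $B\Gamma$ to the homotopy orbits of the realization of a dg Lie algebra with $\Gamma$-action. The Maurer--Cartan element $0$ is fixed, so $H^*(\Gamma;\Q)\to H^*(B;\Q)$ is injective. We give a finite pair for which this map is not injective for any such $\Gamma$.

Let $M$ be the product of two closed orientable surfaces of genus two, let $\pi=\pi_1M$, and let $0\ne\mu\in H^4(M;\Q)=H^4(\pi;\Q)$. Let $A$ be $M$ minus an open disc, and let $X=A\vee S^6$. The group $\mathcal E$ acts on $H_6(\tX,\tA;\Z)=\Z\pi$ by module automorphisms. Since $\pi$ is bi-orderable, the units of $\Z\pi$ are $\pm\pi$. So the action has the form $e\cdot x=w(e)\,x\,f(e)^{-1}$, for homomorphisms $w\colon\mathcal E\to\{\pm1\}$ and $f\colon\mathcal E\to\pi$. Dragging the sphere along loops in $A$ gives a section of $f$. As $\pi$ has no non-trivial virtually nilpotent normal subgroup, $f$ factors through $\Gamma$. Hence $f^*\mu\ne0$ in $H^4(\Gamma;\Q)$.

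Let $(E,B\times A)\to B$ be the universal fibration. The pair is $5$-connected, so $B\times A\to A\subset M$ extends to a map $E\to M$. The class $\mu$ vanishes on $E$, because it vanishes on $A$. The map $(E,B\times A)\to B\times M$ has homotopy fibre $(\tX,\tA)$. The cohomology of this pair lies in degree $6$, and after twisting by $w$ it is coinduced from the trivial module of the graph of $f$ in $\mathcal E\times\pi$. The Serre spectral sequence and Shapiro's lemma give an isomorphism of $H^*(B\times M;\Q)$-modules
$$H^{*+6}(E,B\times A;\Q^w)\cong H^*(B;\Q).$$
The class $\mu$ acts by zero on the left and by multiplication with $f^*\mu$ on the right. Therefore $f^*\mu=0$ in $H^4(B;\Q)$.
\end{exmp}

\end{document}
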